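# A sharp density theorem for sums of fractional parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghate and Venkataramana classified the tuples of fractions that satisfy a certain inequality for every unit $s$ modulo their denominator. We prove that the classification remains valid if the inequality is assumed for more than $4/5$ of the units, and that $4/5$ is optimal. This determines the gap at $1$ in McMullen's spectrum of ramification densities. For all sufficiently long tuples we also find the exact maximal proportion of such units.

## 1. Introduction

Let $n\ge2$, and let $\mu=(\mu_1,\dots,\mu_{n+1})$ be nonzero elements of $\mathbb Q/\mathbb Z$ with common denominator $d$. Call $s\in(\mathbb Z/d)^\times$ *good* if
$$\sum_i\{s\mu_i\}<1\qquad\text{or}\qquad\sum_i\{-s\mu_i\}<1 .$$
Let $\delta(\mu)$ be the proportion of good units. It is the proportion of Galois conjugates of the associated Gassner (or Lauricella) monodromy representation whose invariant Hermitian form is definite.

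### Known results

The main theorem of Ghate and Venkataramana [GV] treats $\delta(\mu)=1$. In that case $n\le4$, and up to permutation and multiplication by a unit, $\mu$ is one of:

- $(1,1,1,1,1)/6$, $(1,1,1,1)/6$ or $(1,1,1,2)/6$;
- a dihedral triple;
- a triple in Schwarz's finite list.

In terms of monodromy this goes back to Schwarz, Sasaki [Sa] and Cohen–Wolfart [CW]. Landau [La] and Errera [Er] treated triples arithmetically.

The strongest result I know for $\delta<1$ is due to McMullen [Mc]. For $n=2$, $\delta$ is his *ramification density* of a rational triangle. He proved by equidistribution that $1$ is an isolated value. As I recall, he also suggested $4/5$ as the likely next value. I know of no earlier proof of any explicit bound.

For triangle groups, Takeuchi [Ta] classified those whose quaternion algebra has one split real place. Nugent and Voight [NV] proved finiteness for each fixed number of split places. Calegari and Chen [CC] settled the opposite extreme, where all real places split.

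### New results

**Theorem A.** *For every $n\ge2$, if $\delta(\mu)>4/5$ then $\delta(\mu)=1$. In particular $n\le4$ and $\mu$ is in the list above. The constant $4/5$ cannot be lowered.*

For sharpness take $\mu=(1,1,1)/22$. The units $\pm1,\pm3,\pm5,\pm7$ are good and $\pm9$ are not.

**Theorem B.** *For all sufficiently large $n$,*
$$\max_\mu\delta(\mu)=\max_{d\ge n+2}\frac2{\varphi(d)} .$$
*This is asymptotic to $2e^{\gamma_0}(\log\log n)/n$, where $\gamma_0$ is Euler's constant.*

We do not compute the threshold on $n$ in Theorem B.

**Corollary C.** *The invariant quaternion algebra of a cocompact hyperbolic triangle group splits at no fewer than one fifth of the real places of its invariant trace field. Equality holds for $\Delta(2,3,11)$.*

The proofs use neither Schwarz's list nor a computer. Some ingredients have precedents. The $\ell^1$ description of hyperbolic triangles is in [Mc]. The function $Q$ below is a normalized hyperbolic area, which also governs degrees of Hodge bundles of cyclic covers [EKZ]. Conjugating some roots of unity while fixing others is a device used in [CC].

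## 2. Preliminaries

For $z\in\mathbb R/\mathbb Z$ let $\|z\|$ be its distance to $0$. Put $B(z)=\{z\}-\frac12$ for $z\neq0$, $B(0)=0$, and $B_2(z)=\{z\}^2-\{z\}+\frac16$. We use the standard relations
$$\sum_{j\bmod q}B(z+j/q)=B(qz),\qquad \sum_{j\bmod q}B_2(z+j/q)=\frac{B_2(qz)}q. \tag{1}$$

The symbols $\mathbf E$ and $\mathbf P$ refer to a uniformly random unit $s$ modulo a common denominator of all elements involved. Under these symbols each torsion element $z$ stands for its *conjugate* $sz$.

### Mean values

For $z$ of order $m\ge2$, put $e(m)=\mathbf E|B(z)|$ and $w(m)=\mathbf E\|z\|=\frac12-e(m)$. The sum $\sum_{j\bmod m}\|j/m\|$ equals $m/4$ for even $m$, and $m/4-1/(4m)$ for odd $m$. Möbius inversion gives
$$4e(m)=\begin{cases}1+\theta(m)&m\text{ odd},\\ 1-\theta(m/2)&m\equiv2\pmod 4,\\ 1&4\mid m,\end{cases}\qquad\text{where }\ \theta(r)=\frac1{r^2}\prod_{p\mid r}(-p). \tag{2}$$
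Since $|\theta(r)|\le1/r$, we obtain the following.

**Lemma 1.**

1. *$e(6)=\frac13$, and $e(m)\le\frac3{10}$ for $m\ne6$. Moreover $e(m)\le\frac4{15}$ unless $m\in\{6,10,14,22,26\}$.*
2. *$w(3)=\frac13$, $w(5)=\frac3{10}$, $w(7)=\frac27$, and $w(m)\le\frac3{11}$ for all other $m\geq3$.*
3. *If $\tau=\pm1$ depends only on $s\bmod5$, then $|\mathbf E\,\tau B(z)|\le\frac3{10}$ for every $z\in\mathbb Q/\mathbb Z$.*

Part 3 follows from part 1 unless $z$ has order $6$. In that case $B(z)$ has mean zero and is independent of $\tau$.

### Reduction to $n=2$

Assume Theorem A for triples, and let $\delta(\mu)>4/5$. For $1\le j\le n-1$, the triple $(\mu_1+\dots+\mu_j,\mu_{j+1},\mu_{j+2})$ has nonzero entries, and every unit good for $\mu$ is good for it. Hence all units are good for it.

Fix $s$ and put $S_j=\sum_{i\le j}\{s\mu_i\}$. Replacing $s$ by $-s$ if necessary, we have $S_3<1$. If $S_{j+1}<1$, the fractional parts of the $j$th triple sum to $S_{j+2}<2$, so goodness forces $S_{j+2}<1$. By induction $s$ is good for $\mu$.

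### Quadruples

If $\sum\mu_i=0$ then $\delta(\mu)=0$. Otherwise append $-\sum\mu_i$ to the triple. This gives a point with nonzero coordinates in
$$T=\Big\{x\in(\mathbb R/\mathbb Z)^4:\sum x_i=0\Big\}.$$
A point of $T$ with nonzero coordinates is *definite* if $\sum\{x_i\}\in\{1,3\}$, and *hyperbolic* if $\sum\{x_i\}=2$. Thus $\delta=\mathbf P(x\text{ is definite})$.

If the $x_i$ are lifted to nonintegral real numbers with sum $r$, then
$$x\text{ is definite}\iff(-1)^r\prod_i\sin\pi x_i<0. \tag{3}$$

The *angles* of $x$ are $\alpha=x_1+x_2$, $\beta=x_1+x_3$ and $\gamma=x_1+x_4$. Permuting coordinates permutes the angles up to sign. The angles of a definite point are nonzero.

Write $x_i\equiv\frac12+y_i$ with $y_i\in\mathbb R$ and $\sum y_i=0$, and put $t=(y_1+y_2,\,y_1+y_3,\,y_1+y_4)$. Then
$$2y=(t_1+t_2+t_3,\ t_1-t_2-t_3,\ -t_1+t_2-t_3,\ -t_1-t_2+t_3).$$
This identifies $T$ affinely with $\mathbb R^3/\Lambda$, where $\Lambda$ is the lattice of integer vectors with even sum. The $\ell^1$ norm satisfies $|t|=2\max|y_i|$. So $x$ is hyperbolic exactly when it has a lift with $|t|<1$, and this lift is unique.

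**Lemma 2.** *The function*
$$Q(x)=\tfrac16+B_2(\alpha)+B_2(\beta)+B_2(\gamma)-\sum_iB_2(x_i)$$
*equals $1-|t|=2\min_i\|x_i\|$ at hyperbolic points, and vanishes at all other points of $T$.*

*Proof.* If $|t|<1$, the three angle terms sum to $\sum t_j^2-|t|+\frac12$, while $\sum B_2(x_i)=\sum y_i^2-\frac13$. Since $\sum y_i^2=\sum t_j^2$, we get $Q=1-|t|$.

Any other point has, up to sign, lifts $x_i\ge0$ with sum $1$. Put $c=\sum_{i<j}x_ix_j$. The angle terms sum to $\frac12-2c$ and $\sum B_2(x_i)=\frac23-2c$, so $Q=0$. ∎

The next lemma is the classical doubling of a right triangle.

**Lemma 3.** *If $0<\delta(x)<1$, there is a torsion point of $T$ with nonzero coordinates and the same value of $\delta$, all of whose angles have order at least $3$.*

*Proof.* The angles are nonzero, so suppose $\alpha=\frac12$. Then $x=(y,\frac12-y,z,\frac12-z)$ with $2y,2z\ne0$. By (3), $x$ is definite exactly when $\sin2\pi y\,\sin2\pi z>0$.

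Neither $\beta=y+z$ nor $\gamma=\frac12+y-z$ equals $\frac12$, since that would give $\delta=1$. They do not both have order $4$, since then one of $\beta\pm\gamma$ would be $\frac12$, forcing $2y=0$ or $2z=0$. Swapping $x_3,x_4$ if necessary, assume $\beta$ does not have order $4$.

The point $x^*=(2y,2z,\frac12-y-z,\frac12-y-z)$ has nonzero coordinates and angles $2\beta,\gamma,\gamma$. By (3) it is definite exactly when $x$ is. The construction commutes with multiplication by odd integers, so $\delta(x^*)=\delta(x)$. ∎

## 3. Packets of conjugates

In Sections 3 and 4, $x\in T$ has order $d$, its coordinates have orders $m_i\ge2$, and its angles have order at least $3$. Let $a,b$ be the orders of $\alpha,\beta$.

Let $q$ be an odd prime $p$ dividing $d$, or let $q=4$ if $8\mid d$. Put $v=(d/q)x$, which has order $q$. The units congruent to $1$ modulo $d/q$ partition the conjugates of $x$ into orbits, which we call *packets*.

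- If $p^2\mid d$ or $q=4$, the packet of $x$ is the whole coset $x+\langle v\rangle$. We call such packets *full*.
- If $p\,\|\,d$, the packet is this coset with one point removed, namely the prime-to-$p$ part $x'$ of $x$.

Let $k$ be the number of hyperbolic points in $x+\langle v\rangle$. In the two cases, respectively,
$$1-\delta=\frac{\mathbf Ek}{q},\qquad\qquad 1-\delta=\frac{\mathbf Ek-\mathbf P(x'\text{ is hyperbolic})}{p-1}. \tag{4}$$

A coordinate or angle is *fixed* if it vanishes on $v$, and *moves* otherwise. For $q=p$, after permuting coordinates, one of the following holds.

- **Type I.** No angle is fixed. Then at most one coordinate is fixed.
- **Type II.** $\alpha$ is fixed and all coordinates move.
- **Type III.** $x_3,x_4$ are fixed and $x_1,x_2$ move.

### Type I

**Proposition 4.** *In type I, if $p^2\mid d$ or $p\ge7$, then $\delta\le4/5$.*

*Proof.* We prove the following for $x$, and hence for each of its conjugates:

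- (i) $k\ge1$;
- (ii) if $p=7$ then $k\ge2$, and $k\ge3$ when $7x$ is hyperbolic;
- (iii) if $p\ge11$ then $4k>p-1$, and hence $4k\geq p+1$.

These suffice by (4). For full packets they give $k/p\ge\frac15$. For $p\,\|\,d$ and $p\ge11$ they give $1-\delta\ge\frac{p-3}{4(p-1)}\ge\frac15$. For $p=7$ with $7\,\|\,d$, the point $7x=7x'$ is a conjugate of $x'$, so (ii) gives $1-\delta\ge\frac26$.

Let $S=\sum_{j\bmod p}Q(x+jv)$. If $t,t'$ lift distinct points of the coset, then $p(t-t')\in\Lambda$ has no zero entry, so $|t-t'|\ge4/p$. If all coordinates move, no signed sum of its three entries vanishes either. This excludes absolute values $(1,1,2)$, so $|t-t'|\ge6/p$. By Lemma 2,
$$k=2\ \Longrightarrow\ S\le2-\tfrac4p,\quad\text{and }\ S\le 2-\tfrac6p\ \text{ if all coordinates move.} \tag{5}$$

*Case 1: $x_4$ is fixed.* Put $u=\|x_4\|>0$ and $u'=\|px_4\|\le pu$. By (1),
$$S=pu(1-u)+\frac{Q(px)-u'(1-u')}p\ \ge\ pu(1-u)-\min\Big(u,\frac1{4p}\Big).$$
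Also $S\le2uk$ by Lemma 2. If $u<\frac14$ we get $k>\frac{3p}8-\frac12$. If $u\ge\frac14$ we get $k\ge\frac{p(1-u)}2-\frac1{2p}$. In both cases $4k>p-1$.

If $p=7$ and $k=2$, these bounds force $u>\frac25$. Then $S>\frac{42}{25}-\frac1{28}>\frac{10}7$, contradicting (5). This proves (i)–(iii) in Case 1.

*Case 2: all coordinates move.* By (1),
$$S=\frac{p^2-1}{6p}+\frac{Q(px)}p .$$
This gives (i). For $p=7$ it reads $S=\frac87+\frac17Q(7x)$, so (ii) follows from $S\le k$ and (5).

Let $p\ge11$. Then $S>2-6/p$, so $k\ge3$. We may assume $k<p$. Regard the coset as a subset of $\mathbb R^3/\Lambda$, and order its points $P_0,P_1,\dots$ by their $\ell^1$ distances $\ell_0\le\ell_1\le\cdots$ from the origin. Put $A_i=\{P_0,\dots,P_i\}$.

For $1\le i\le k-1$, the set $A_i+A_{k-i}-P_0$ lies in the coset. By the Cauchy–Davenport theorem it has at least $k+1$ points, so one of them is not hyperbolic. Hence $\ell_i+\ell_{k-i}+\ell_0\ge1$. Summing over $i$,
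$$\sum_{i<k}\ell_i\ \ge\ \ell_0+\frac{(k-1)(1-\ell_0)}2 .$$
If $\ell_0\le\frac13$, the right side is at least $k/3$, because $k\ge3$. If $\ell_0>\frac13$, the left side exceeds $k/3$ trivially. So $S=k-\sum_{i<k}\ell_i\le2k/3$. Therefore $4k\ge6S\ge p-1/p$, which proves (iii). ∎

### Arcs

For $\eta=z_1+z_2\ne0$ and $\tau=\pm1$, put
$$\lambda=\{-\tau\eta\},\qquad h_\tau(z_1,z_2)=\lambda+\tau\big(B(z_1)+B(z_2)\big).$$
The sum $B(z_1)+B(z_2)$ is $\{\eta\}-1$ if $0<\{z_1\}<\{\eta\}$, and is $\{\eta\}$ if $\{z_1\}>\{\eta\}$. So for fixed $\eta$, as a function of $z_1$, $h_\tau$ equals $1$ on an open arc of length $\lambda$ with endpoints $0$ and $\eta$. It equals $\frac12$ at the endpoints and $0$ elsewhere.

The indicator of definiteness is $\chi=|\sum B(x_i)|$. With $\tau=\operatorname{sgn}(B(x_3)+B(x_4))$ we have
$$\chi=h_\tau(x_1,x_2),\qquad\lambda=|B(x_3)+B(x_4)|. \tag{6}$$
With $\sigma=\operatorname{sgn}B(\alpha)$ we have $h_\sigma(x_1,x_2)-h_{-\sigma}(x_3,x_4)=\sigma\sum B(x_i)$. Hence
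$$\chi\le h_\sigma(x_1,x_2)+h_{-\sigma}(x_3,x_4),\qquad\text{with }\lambda=\|\alpha\|\text{ for both arcs}. \tag{7}$$

**Lemma 5.** *Let $z_1,z_2$ be, up to sign, coordinates of $x$ whose counterparts in $v$ have order $q$. Suppose $z_1+z_2\neq0$, and that $z_1+z_2$ and $\tau=\tau(s)$ are constant on packets. Write $h=h_\tau(z_1,z_2)$.*

- (a) *In each packet, $h=1$ at no more than $\lceil q\lambda\rceil$ points.*
- (b) *For full packets, $\mathbf Eh=\mathbf E\lambda+\frac1q\mathbf E\,\tau\big(B(qz_1)+B(qz_2)\big)$.*
- (c) *If $q=p$ and $p\,\|\,d$, then $\mathbf Eh\le\frac{p+1}{p-1}\mathbf E\lambda$.*
- (d) *If $q=7$ and $\tau$ depends only on $s\bmod3$, then $\mathbf Eh=\mathbf E\lambda$.*

*Proof.* Part (a) counts equally spaced points in an open arc. Part (b) follows from (1).

For (c), let $z_i'$ be the prime-to-$p$ part of $z_i$, and put $F(s)=B(sz_1')+B(sz_2')$ for $s\in(\mathbb Z/(d/p))^\times$. By (1), the sum of $B(z_1)+B(z_2)$ over the packet indexed by $s$ is $F(ps)-F(s)$. Thus
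$$(p-1)(\mathbf Eh-\mathbf E\lambda)=\mathbf E\big[(\tau(p^{-1}s)-\tau(s))F(s)\big].$$
The bracket is $0$ or $-2\tau(s)F(s)$. It is at most $2\lambda(s)$, because $h_\tau(sz_1',sz_2')\ge0$.

For (d), let $7^j$ exactly divide the order of $z_i$, so $j\ge1$. Summing $B(sz_i)$ over the conjugates of the $7$-part gives $B(7^jsz_i')-B(7^{j-1}sz_i')$. Since $7\equiv1\pmod3$, these two terms have the same mean after multiplication by $\tau$. ∎

In type II we apply Lemma 5 to (7) and put $L=2w(a)$. In type III we apply it to (6) and put $L=\mathbf E\lambda\le e(m_3)+e(m_4)$. In both types $L\le\frac23$.

If $m_3=6$ and $3\nmid m_4$ in type III, then $B(x_3)=\pm\frac13$ is symmetric and independent of $x_4$. So
$$L=\mathbf E\max\big(\tfrac13,|B(x_4)|\big)<\tfrac12. \tag{8}$$

Finally, suppose both $\alpha$ and $\beta$ are fixed. Lift them to $(-\frac12,\frac12)$ and put $u=|\alpha|$, $u'=|\beta|$. The points with these two angles are $(z,\alpha-z,\beta-z,z-\alpha-\beta)$. Arrange $0,\alpha,\beta,\alpha+\beta$ as $c_1\le c_2\le c_3\le c_4$. By (3), the point is definite exactly when $z\in(c_1,c_2)\cup(c_3,c_4)$ modulo $1$. Both arcs have length $\min(u,u')$, and $c_4-c_1=u+u'$. So in a full packet
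$$q-k\le\min\big(2\lceil qu\rceil,\ 2\lceil qu'\rceil,\ \lceil q(u+u')\rceil\big). \tag{9}$$

## 4. Proof of Theorem A

Suppose $\frac45<\delta<1$. By Lemma 3 we may assume that $x$ is as in Section 3. Steps 1–4 show that $d\mid60$, by deriving $\delta\le\frac45$ in every other case. In Steps 1–3, Proposition 4 disposes of type I.

### Step 1. No prime $p\ge7$ divides $d$ exactly once

Lemma 5(c) gives $\delta\le\frac{p+1}{p-1}L$. This is at most $\frac45$ if $p\ge11$, or if $p=7$ and $L\le\frac35$.

Let $p=7$ and $L>\frac35$. By Lemma 1 and (8), either we are in type II with $a=3$, or in type III with $m_3=m_4=6$. In both cases the sign depends only on $s\bmod3$, and Lemma 5(d) gives $\delta\le\frac23$.

### Step 2. No prime $p\ge5$ has $p^2\mid d$

If $x_i$ moves, the order of $px_i$ is divisible by $p$, so $\mathbf E|B(px_i)|\le\frac3{10}$. In type III, Lemma 5(b) gives $\delta\le\frac23+\frac3{25}<\frac45$.

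In type II it gives $\delta\le2w(a)+\frac6{5p}$. By Lemma 1 this is below $\frac45$ unless $(p,a)=(7,3)$, or $p=5$ and $a\in\{3,5,7\}$. Lemma 5(d) handles $(7,3)$. For $p=5$, Lemma 5(a) gives $\delta\le\frac25\mathbf E\lceil5\|\alpha\|\rceil$. The expectation is $2,\frac32,2$ for $a=3,5,7$.

From now on $d=2^i3^j5^l$ with $l\le1$.

### Step 3. $9\nmid d$

Suppose $9\mid d$ and take $q=3$.

**Type III.** By Lemma 5(b),
$$\delta=L+\tfrac13\mathbf E\,\tau\big(B(3x_1)+B(3x_2)\big)\le L+\tfrac29. \tag{10}$$
So $L>\frac{26}{45}>\frac3{10}+\frac4{15}$. By Lemma 1, either $m_3=m_4=10$, or we may assume $m_3=6$. In the first case (10) and Lemma 1(3) give $\delta\le\frac35+\frac15$.

Let $m_3=6$. We first exclude five values of $m_4$.

- If $m_4=6$, then $\lambda\le\frac23$, and Lemma 5(a) gives $\delta\le\frac23$.
- If $m_4=2$ or $10$, then $L<\frac12$ by (8).
- If $m_4=15$ or $18$, we may by symmetry restrict to the $s$ with $sx_3=\frac16$. Then $\lambda=|\frac56-\{sx_4\}|$, and $sx_4$ is uniform on one of the four sets $\pm\{1,4,7,13\}/15$, $\pm\{1,7,13\}/18$. The values of $L$ are $\frac{13}{30},\frac3{10},\frac49,\frac8{27}$, all below $\frac12$.

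For every other $m_4$ dividing $d$, formula (2) gives $e(m_4)\le\frac14(1+\frac1{45})=\frac{23}{90}$. Moreover $3x_1$ and $3x_2$ do not both have order $6$. Otherwise $3x_4$ would have order $2$ or $6$, giving $m_4\in\{2,6,18\}$. So (10) yields
$$\delta\le\tfrac13+\tfrac{23}{90}+\tfrac13\big(\tfrac13+\tfrac3{10}\big)=\tfrac45 .$$

**Type II.** After swapping $x_3,x_4$ if necessary, $v=\pm(1,-1,-1,1)/3$, so $\alpha$ and $\beta$ are both fixed. Consider the events
$$U=\{\|\alpha\|\le\tfrac13\},\qquad V=\{\|\beta\|\le\tfrac13\},\qquad W=\{\|\alpha\|+\|\beta\|\le\tfrac13\}.$$
By (9), $k\ge\mathbf 1_{U\cup V}+\mathbf 1_W$. So (4) gives
$$\mathbf P(U\cup V)+\mathbf P(W)<\tfrac35. \tag{11}$$

If $9\mid a$, the conjugates of $\alpha$ fall into sets of $3$ equally spaced points, so $\mathbf P(U)\ge\frac23$. If $16\mid a$, they fall into sets of $8$ equally spaced points, so $\mathbf P(U)\ge\frac58$. Otherwise $a\mid120$, and counting gives:

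| $a$ | $3,4,6,10$ | $15,24,40,60$ | $120$ | $5,8,12,20,30$ |
|---|---|---|---|---|
| $\mathbf P(U)$ | $1$ | $3/4$ | $5/8$ | $1/2$ |

The same holds for $V$. Hence $a,b\in\{5,8,12,20,30\}$.

For these five orders, multiplying $s$ by $61$, $31$ or $41$ either preserves $U$ or exchanges it with its complement. The exchange occurs for $61$ exactly when $a=8$, for $31$ exactly when $a\in\{12,20\}$, and for $41$ exactly when $a\in\{12,30\}$. So if $a\ne b$, some multiplier preserves one of $U,V$ and complements the other. Then $\mathbf P(U\cup V)=\frac34$, contrary to (11).

Thus $a=b$. Now $\mathbf P(U\cup V)\in\frac14\mathbb Z$, so (11) forces $U=V$. If $a=8,12,20,30$, then on the event $\|\alpha\|=1/a$ the sum $\|\alpha\|+\|\beta\|$ is at most $\frac28,\frac2{12},\frac4{20},\frac8{30}$ respectively. So $\mathbf P(W)\ge\frac14$, again contrary to (11).

There remains $a=b=5$ with $U=V$, that is, $\beta=\pm\alpha$. Applying the permutation $(12)(34)$ if necessary, assume $\beta=\alpha$. By the description preceding (9), $x$ is definite exactly when $x_1$ lies in the arc of length $2\|\alpha\|$ with endpoints $0$ and $2\alpha=x_1-x_4$. Thus $\chi=h_\sigma(x_1,-x_4)$, with $\mathbf E\lambda=\frac35$. Lemmas 5(b) and 1(3) give $\delta\le\frac35+\frac15$.

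### Step 4. $8\nmid d$

Suppose $8\mid d$ and take $q=4$. By (4), $\mathbf Ek\geq1$ would give $\delta\le\frac34$. Write $v=(c_1,\dots,c_4)/4$. Up to sign and permutation there are five possibilities for $c\bmod 4$.

**$c=(1,1,1,1)$.** By (1) and the bounds $-\frac1{12}\le B_2\le\frac16$, the mean of $Q$ on a packet is at least $\frac16-\frac1{16}-\frac1{24}>0$. So $k\ge1$.

**$c=(1,3,2,2)$ or $(1,1,2,0)$.** Here $2v=(\frac12,\frac12,0,0)$. Suppose $k=0$. Applying (6) to $x$ and $x+2v$ gives $|B(x_3)+B(x_4)|>\frac12$. Applying it to $x+v$ and $x+3v$ gives the same inequality for $(x_3+\frac12,x_4+\frac12)$ in the first case, and for $(x_3+\frac12,x_4)$ in the second.

For $2z\ne0$, the numbers $B(z)$ and $B(z+\frac12)$ have absolute values summing to $\frac12$, which excludes the first case. They also have opposite signs, which excludes the second. So $k\ge1$.

**$c=(1,3,0,0)$.** By (6) and Lemma 5(b), $\delta\le e(m_3)+e(m_4)+\frac16$. This is at most $\frac45$ unless $m_3=m_4=6$. In that case $\lambda\le\frac23$, and Lemma 5(a) gives $k\ge1$.

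**$c=(1,3,3,1)$.** Both $\alpha$ and $\beta$ are fixed. If $a=b=3$, then (9) gives $k\ge1$. Otherwise we may assume $a\ne3$. Then $\mathbf P(\|\alpha\|\le\frac14)\ge\frac12$: if $4\mid a$ this holds because $\alpha+\frac12$ is conjugate to $\alpha$, and for $a\in\{5,6,10,15,30\}$ it holds by inspection. On this event (9) gives $k\ge2$, so $\mathbf Ek\ge1$.

### Step 5. The case $d\mid60$

The set $\Sigma=\{1,13,17,29,37,41,49,53\}$ of units congruent to $1\bmod4$ represents $(\mathbb Z/60)^\times/\pm1$. Let $60z=0$, and consider $\sum_{s\in\Sigma}B(sz)$. It vanishes if $30z=0$, since $B$ is odd. For $z$ of order $4,12,20,60$ it equals $\pm2,\pm2,0,0$ respectively. So it is always an even integer.

The sum $\sum_iB(sx_i)$ is $\pm1$ if $sx$ is definite and $0$ otherwise. Therefore
$$8\delta\equiv\sum_i\sum_{s\in\Sigma}B(sx_i)\equiv0\pmod 2 .$$
So $\delta\in\frac14\mathbb Z$, contradicting $\frac45<\delta<1$. This proves Theorem A. ∎

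## 5. Proof of Corollary C

For $\Delta(r_1,r_2,r_3)$ put $t=(1/r_1,1/r_2,1/r_3)$ and $m=\operatorname{lcm}(r_1,r_2,r_3)$. By [NV, §1], the units $s\bmod 2m$ give every real place of the invariant trace field equally often. The algebra ramifies at the place given by $s$ exactly when
$$1-\sum_j\cos^2\pi st_j-2\prod_j\cos\pi st_j>0 .$$

Let $x_i=\frac12+y_i$ be the point corresponding to $t$ in Section 2. The left side factors as $-4\prod_i\cos\pi sy_i$. By (3) it is positive exactly when $sx$ is definite. So the proportion of ramified places is $\delta(x)$.

Since $|t|<1$, the point $x$ is hyperbolic and $\delta(x)<1$. Theorem A gives $\delta(x)\le\frac45$. The group $\Delta(2,3,11)$ is arithmetic with invariant trace field of degree $5$ [Ta], so it attains equality. ∎

## 6. Proof of Theorem B

Put $N=n+2$ and $\Phi=\min_{d\ge N}\varphi(d)$. For $d\ge N$, the units $\pm1$ are good for $\mu=(1,\dots,1)/d$. So $\max\delta\ge2/\Phi$. All $o(1)$ terms below are uniform as $N\to\infty$.

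**Totient estimates.** Put $\mathcal L=e^{\gamma_0}\log\log N$. We use the theorems of Landau and Mertens [HW, Theorems 328 and 429]:
$$\limsup_{m\to\infty}\frac m{\varphi(m)\log\log m}=e^{\gamma_0},\qquad\prod_{p\le y}\Big(1-\frac1p\Big)\sim\frac{e^{-\gamma_0}}{\log y}.$$
The first gives $\Phi\ge(1-o(1))N/\mathcal L$. The product of the primes up to $\frac12\log N$ is $o(N)$. Its least multiple $d\ge N$ therefore has $\varphi(d)\le(1+o(1))N/\mathcal L$. Hence $\Phi\sim N/\mathcal L$, which is the asserted asymptotic.

Let $c(m)$ be the product of $p/(p-1)$ over the primes $p\in\{2,3\}$ not dividing $m$. Put $\xi(m)=\Phi/\varphi(m)$. For $m\le N^2$, Landau's theorem applied to $6m$ gives $c(m)\,m/\varphi(m)\le(1+o(1))\mathcal L$. Thus
$$N/m\ge(1-o(1))\,c(m)\,\xi(m). \tag{12}$$
Let $k_j$ be the $j$th positive integer prime to $m$. Checking the four values of $\gcd(m,6)$ gives
$$c(m)\,k_j\ge3j-2. \tag{13}$$

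**The mean of one coordinate.** Suppose that for arbitrarily large $N$ some $\mu$ has $\delta(\mu)>2/\Phi$. Append $-\sum\mu_i$ to obtain nonzero elements $x_1,\dots,x_N$. The event $D=\{\sum_i\{sx_i\}=1\}$ has probability $\delta/2>1/\Phi$.

Write $\mathbf E_D,\mathbf P_D$ for conditioning on $D$, and put $r_i=N\,\mathbf E_D\{sx_i\}$. The average of the $r_i$ is $1$. Fix $i$, and let $m$ be the order of $x_i$.

Suppose $m>N^2$. By inclusion–exclusion, at most $4\varphi(m)/N+2^{\omega(m)}$ integers in $[1,4m/N]$ are prime to $m$, where $\omega(m)$ counts the prime factors of $m$. Since $2^{\omega(m)}/\varphi(m)=O(m^{-1/2})$, we get $\mathbf P_D(\{sx_i\}\le4/N)=O(\Phi/N)=o(1)$. So $r_i\ge4-o(1)$.

Suppose $m\le N^2$. Write $\{sx_i\}=k_J/m$ with a random index $J$, and put $\xi=\xi(m)$. By (12) and (13),
$$r_i\ge(1-o(1))\,\xi\,(3\mathbf E_DJ-2). \tag{14}$$
Each value of $J$ has conditional probability at most $\xi$, so
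$$\mathbf E_DJ\ge\max\Big(1,\ 2-\xi,\ \frac12+\frac1{2\xi}\Big).$$
For the last bound, subtract from $J$ an independent uniform variable on $[0,1]$. The result is nonnegative with density at most $\xi$, so it has mean at least $1/(2\xi)$.

It follows that $r_i\ge(1-o(1))g(\xi)$, where
$$g(\xi)=\begin{cases}(3-\xi)/2&0<\xi\le\frac12,\\ \xi(4-3\xi)&\frac12\le\xi\le1,\\ \xi&\xi\ge1.\end{cases}$$
We have $g\ge1$, and $g(\xi)\to1$ only if $\xi\to1$.

**Almost all coordinates coincide.** We have shown that $r_i\ge1-\varepsilon$ for all $i$, for some $0<\varepsilon=o(1)$. Call $i$ *typical* if $r_i\le1+\sqrt\varepsilon$. Since the $r_i$ average to $1$, at most $\sqrt\varepsilon N$ indices are not typical.

For typical $i$ we have $m\le N^2$ and $\xi=1+o(1)$. Then (14) gives $\mathbf E_DJ=1+o(1)$. Combining (12) with $N/m\le r_i$, we obtain for large $N$
$$m\sim N,\qquad 6\mid m,\qquad\varphi(m)\sim\Phi,\qquad\mathbf P_D(sx_i=1/m)=1-o(1).$$

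Let $i,i'$ be typical, with orders $m,m'$, and put $M=\operatorname{lcm}(m,m')$. The event $\{sx_i=1/m,\ sx_{i'}=1/m'\}$ has probability at least $(1-o(1))/\Phi$, and it is a single residue class modulo $M$. Hence $\varphi(M)<2\varphi(m)$.

A proper multiple of the even number $m$ has totient at least $2\varphi(m)$. So $M=m$, and likewise $M=m'$. As the event is nonempty, $x_i=x_{i'}$.

**Conclusion.** All the typical coordinates, $(1-o(1))N$ in number, equal one element $z$ of order $m\sim N$. On $D$ we therefore have $\{sz\}\le(1+o(1))/N<2/m$, that is, $sz=1/m$. Thus $\mathbf P(D)\le1/\varphi(m)$.

Some index has $r_i\le1$. It is typical, so $N/m\le1$ and hence $\varphi(m)\ge\Phi$. This contradicts $\mathbf P(D)>1/\Phi$, and proves Theorem B. ∎
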